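\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\me}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sis}{\sigma_{\mathtt{s}}}
\newcommand{\sif}{\sigma_{\mathtt{f}}}
\newcommand{\pis}{\pi_{\mathtt{s}}}
\newcommand{\pif}{\pi_{\mathtt{f}}}
\newcommand{\ef}{\eta_{\mathtt{f}}}
\newcommand{\Err}{\mathtt{Err}}
\newcommand{\Cost}{\mathtt{Cost}}
\newcommand{\kp}[1]{\kappa_{[#1]}}
\newcommand{\Cc}[1]{C_{[#1]}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Monte Carlo Convergence for the\\ Neutron Transport Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
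Cox, Harris, Kyprianou and Wang bounded the mean-squared error made when the lead eigenvalue of the Neutron Transport Equation (NTE) is estimated from independent simulations of the neutron branching process. We give a short proof of their theorem, in all three regimes and with their explicit constants. It consists of an inequality for sample means, a count of pairs of neutrons and dominated convergence. No evolution equation has to be derived or solved. The same argument lowers their bound on the cost of accuracy $\varepsilon$ at criticality from $O(\varepsilon^{-4})$ to $O(\varepsilon^{-2}\log(1/\varepsilon))$.
\end{abstract}

\section{Introduction: The Neutron Transport Equation}

This paper revisits the Monte Carlo analysis of the neutron transport equation (NTE) by Cox, Harris, Kyprianou and Wang \cite{MCNTE}. Our purpose is a simpler proof of its main convergence theorem, \cite[Theorem 5.1]{MCNTE}, and of the complexity bounds that follow from it. We start by fixing the model.

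A neutron has a position $r$ in a non-empty, open, smooth, bounded and convex set $D\subset\mathbb{R}^3$, and a velocity $\upsilon$ in $V=\{\upsilon\in\mathbb{R}^3:\upsilon_{\mathtt{min}}\le|\upsilon|\le\upsilon_{\mathtt{max}}\}$, where $0<\upsilon_{\mathtt{min}}<\upsilon_{\mathtt{max}}<\infty$. The backwards NTE reads
\begin{equation}\label{NTE}
\frac{\partial\psi_t}{\partial t}=\upsilon\cdot\nabla\psi_t-(\sis+\sif)\psi_t
+\int_V\psi_t(r,\upsilon')\,(\sis\pis+\sif\pif)(r,\upsilon,\upsilon')\,\dd\upsilon',
\end{equation}
with $\psi_t=0$ at boundary configurations whose velocity points out of $D$. Here $\sis(r,\upsilon)$ and $\sif(r,\upsilon)$ are the rates of scattering and fission, $\pis(r,\upsilon,\cdot)$ is the probability density of the velocity after a scattering, and $\pif(r,\upsilon,\cdot)$ is the mean density of the velocities emitted in a fission. As in \cite{MCNTE}, we assume the following throughout.

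\smallskip
\noindent{\bf (H1): The functions $\sis,\sif,\pis,\pif$ are bounded.}

\smallskip
\noindent{\bf (H2): The function $\sis\pis+\sif\pif$ has a positive infimum on $D\times V\times V$.}

\section{Stochastic representation}

\subsection{The physical process}

In the neutron branching process (NBP), neutrons move independently in straight lines and are killed on leaving $D$. A neutron with configuration $y=(r,\upsilon)$ scatters at rate $\sis(y)$, taking a new velocity with density $\pis(y,\cdot)$. At rate $\sif(y)$ it undergoes fission and is replaced by $N\ge0$ neutrons at $r$. Their velocities $\mathcal{Z}=(\upsilon_1,\dots,\upsilon_N)$ have a law $\mathcal{P}_y$, with expectation $\mathcal{E}_y$ and intensity $\pif(y,\cdot)$. Our last standing assumption concerns this law.

\smallskip
\noindent{\bf (H4)$^*$: $B:=\sup_y\sif(y)\,\mathcal{E}_y[N(N-1)]<\infty$.}

\smallskip
\noindent It covers the bounded offspring numbers of hypothesis (H4) in \cite{MCNTE}, and also the Poisson offspring numbers of the simulation algorithm given there.

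Let $X_t$ be the counting measure of the configurations present at time $t$, and let $\E_x$ denote expectation when we start from one neutron at $x\in D\times V$. We write $L^+_\infty$ for the bounded measurable functions $D\times V\to[0,\infty)$, $\norm{\cdot}$ for the supremum norm, and $\langle\cdot,\cdot\rangle$ for integration over $D\times V$. The expectation semigroup
\[
\psi_t[f](x)=\E_x[\langle f,X_t\rangle],\qquad f\in L^+_\infty,
\]
solves \eqref{NTE} in a mild sense \cite{MultiNTE}. We take this display as the definition of $\psi_t$ and make no further use of \eqref{NTE}.

\subsection{Counting fissions}

Label the neutrons by Ulam--Harris words, a label being unchanged by scattering. For a label $u$, let $\tau_u$ be its fission time (infinite if there is none), $y_u$ its configuration at that time and $\mathcal{Z}_u$ the velocities it emits. For measurable $G\ge0$,
\begin{equation}\label{count}
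\E_x\Big[\sum_u\un_{(\tau_u\le t)}G(\tau_u,y_u,\mathcal{Z}_u)\Big]=\int_0^t\psi_s[G_s](x)\,\dd s,
\qquad G_s(y):=\sif(y)\,\mathcal{E}_y[G(s,y,\mathcal{Z})].
\end{equation}
Indeed, let $y_u(s)$ be the configuration of $u$ at time $s$. By the definition of the fission rate, the term with label $u$ has mean $\E_x\int_0^t\un_{(u\text{ alive at }s)}G_s(y_u(s))\,\dd s$. Summing over $u$ turns the integrand into $\langle G_s,X_s\rangle$. Scatterings are counted in the same way.

\section{Spectral asymptotics}

The theorem we are to prove is phrased in terms of the lead eigenvalue and its eigenfunctions. These are supplied by the following first-moment result, which is also the starting point of \cite{MCNTE}. We state only the part we need.

\begin{theo}[{\cite[Lemma 2.1 and Theorem 3.1]{SNTE}}]\label{PF}
Under (H1) and (H2), $\norm{\psi_t[1]}$ is bounded on bounded time intervals. Moreover, there are $\lambda_*\in\mathbb{R}$ and $\varphi,\tilde\varphi\in L^+_\infty$, with $\varphi>0$ on $D\times V$, such that for every $f\in L^+_\infty$,
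\[
T_t[f]:=\me^{-\lambda_*t}\psi_t[f]\;\longrightarrow\;T_\infty[f]:=\langle\tilde\varphi,f\rangle\varphi
\qquad\text{uniformly on $D\times V$, as }t\to\infty.
\]
\end{theo}

Since the operators $T_t$ are positive, there is consequently an $M<\infty$ with
\begin{equation}\label{M}
\norm{T_t[f]}\le M\norm{f},\qquad 0\le t\le\infty,
\end{equation}
for all bounded measurable $f$.

The rest of the paper is arranged as follows. Section \ref{MC} defines the estimator and states two lemmas. Section \ref{CA} contains the convergence theorem and the complexity bounds, and Section \ref{disc} compares the argument with earlier work. The two short appendices prove the lemmas and the convergence theorem.

\section{Basic Monte Carlo}\label{MC}

\subsection{Estimating the lead eigenvalue}

Fix $x\in D\times V$ and $g\in L^+_\infty$ such that
\[
\Cc0:=\langle\tilde\varphi,g\rangle\varphi(x)>0.
\]
One simulation produces $Z_t=\langle g,X_t\rangle$. Let $\Psi_k(t)$ be the average of $k$ independent copies of $Z_t$; this is the statistic $\Psi^{\mathtt{br}}_k[g](t,r,\upsilon)$ of \cite{MCNTE}. The quantity to be bounded is
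\[
\Err(k,t):=\E_x\Big[\big(\Psi_k(t)^{1/t}-\me^{\lambda_*}\big)^2\Big].
\]
Put $m_t=\E_x[Z_t]=\me^{\lambda_*t}T_t[g](x)$. As $T_t[g](x)\to\Cc0$, we have $m_t>0$ for large $t$, and we then set
\[
a_t=m_t^{1/t},\qquad \rho_t=\E_x[Z_t^2]/m_t^2\ge1.
\]
From $a_t=\me^{\lambda_*}\exp(t^{-1}\log T_t[g](x))$ we read off the bias,
\begin{equation}\label{bias}
\lim_{t\to\infty}t\,(a_t-\me^{\lambda_*})=\me^{\lambda_*}\log\Cc0.
\end{equation}
Taking a $t$-th root damps every fluctuation of $\Psi_k(t)$ except a fall towards zero, and such a fall is exponentially unlikely. The first lemma expresses this. It uses nothing about $Z_t$ beyond non-negativity.

\begin{lem}[Sampling inequality]\label{sampling}
If $t\ge1$, $m_t>0$ and $\rho_t<\infty$, then for all $k\ge1$,
\begin{equation}\label{master}
\Err(k,t)\le2(a_t-\me^{\lambda_*})^2+\frac{32\,a_t^2\rho_t}{k\,t^2}+(a_t\vee\me^{\lambda_*})^2\,\me^{-k/(4\rho_t)}.
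\end{equation}
\end{lem}

\subsection{The second moment of one simulation}

It remains to know the size of $\rho_t$. For $f\in L^+_\infty$ and $y=(r,\upsilon)$, let
\[
\ef[f](y)=\sif(y)\,\mathcal{E}_y\Big[\sum_{i\ne j}f(r,\upsilon_i)f(r,\upsilon_j)\Big].
\]
The three regimes come with the following rates $w(t)$ and constants $\Cc{i}$, the latter being those of \cite[Lemma C.1]{MCNTE}:
\begin{align*}
\lambda_*=0:&\quad w(t)=t,&
\Cc1&=\langle\tilde\varphi,g\rangle^2\langle\tilde\varphi,\ef[\varphi]\rangle\,\varphi(x),\\
\lambda_*>0:&\quad w(t)=1,&
\Cc2&=\langle\tilde\varphi,g\rangle^2\int_0^\infty\me^{-2\lambda_*s}\psi_s[\ef[\varphi]](x)\,\dd s-\Cc0^2,\\
\lambda_*<0:&\quad w(t)=\me^{-\lambda_*t},&
\Cc3&=\varphi(x)\Big(\langle\tilde\varphi,g^2\rangle+\int_0^\infty\me^{-\lambda_*s}\langle\tilde\varphi,\ef[\psi_s[g]]\rangle\,\dd s\Big).
\end{align*}
From now on $i\in\{1,2,3\}$ is the index of the regime in force.

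\begin{lem}[Second moment]\label{second}
The function $t\mapsto\E_x[Z_t^2]$ is bounded on bounded intervals, $\Cc{i}$ is finite, and
\[
\lim_{t\to\infty}\frac{\rho_t}{w(t)}=\frac{\Cc{i}}{\Cc0^2}+\un_{(\lambda_*>0)}.
\]
\end{lem}

\section{Complexity Analysis of Basic NBP Monte Carlo}\label{CA}

We can now state the main theorem, whose proof is in Appendix \ref{appB}.

\begin{theo}[NBP Monte Carlo convergence for $\lambda_*$; {\cite[Theorem 5.1]{MCNTE}}]\label{main}
There are constants $\kp0,\kp{i}$, depending on $g$ and $x$, such that for all $t\ge1$ and $k\ge1$:
\begin{enumerate}[(i)]
\item if $\lambda_*=0$, then $\Err(k,t)\le\kp1\,t/k+\kp0/t^2$;
\item if $\lambda_*>0$, then $\Err(k,t)\le\kp2/k+\kp0/t^2$;
\item if $\lambda_*<0$, then $\Err(k,t)\le\kp3\,\me^{-\lambda_*t}/k+\kp0/t^2$.
\end{enumerate}
For each $\gamma>0$, these bounds hold for all sufficiently large $t$ and $k$ with
\begin{equation}\label{kappas}
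\kp0=2\big(\me^{\lambda_*}\log\Cc0\big)^2+\gamma,\qquad \kp{i}=2\,\Cc{i}\Cc0^{-2}+\gamma,
\end{equation}
and in case (ii) even with $\kp2=\gamma$. In particular, $\Err(k(t),t)\to0$ as $t\to\infty$ for the increasing choice $k(t)=\lceil t\,w(t)\rceil$.
\end{theo}

\begin{remark}\label{range}
The statement in \cite{MCNTE} needs two qualifications, which we have built in. First, the condition $\Cc0>0$, imposed there when the estimator is introduced, cannot be omitted: $g=0$ gives $\Err(k,t)=\me^{2\lambda_*}$.

Second, the bounds are stated there for all $t>0$, but they fail as $t\downarrow0$. For $g=2$ and $k=1$ we have $Z_t=2$ with probability tending to one, so the error grows at least like $4^{1/t}$. Nothing else is lost. For bounded or Poisson offspring numbers, the range $t\ge1$ may be replaced by $t\ge t_0$ for any fixed $t_0>0$, as we check at the end of Appendix \ref{appB}.\hfill$\diamond$
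\end{remark}

Let $\Cost(k,t)$ be the total number of births and scatterings in $k$ simulations run to time $t$. This is the cost functional of \cite{MCNTE} with both weights equal to their maximal value $1$. By \eqref{count}, (H1) and \eqref{M},
\begin{equation}\label{cost}
\E_x[\Cost(k,t)]=k\Big(1+\int_0^t\psi_s\big[\sis+\sif\,\mathcal{E}_\cdot[N]\big](x)\,\dd s\Big)
\le Ck\Big(1+\int_0^t\me^{\lambda_*s}\,\dd s\Big)
\end{equation}
for a constant $C$. We obtain the cost bounds of \cite[Theorem 5.3]{MCNTE}, with an improvement on the order $\varepsilon^{-4}$ given there for $\lambda_*=0$.

\begin{theo}[NBP Monte Carlo complexity]\label{complexity}
Fix $\gamma>0$ and let $\kp0$ be as in \eqref{kappas}. There is a constant $C$ such that, for all small $\varepsilon>0$, one can choose $k$ and $t$ with $\Err(k,t)\le\varepsilon^2$ and
\[
\E_x[\Cost(k,t)]\le
\begin{cases}
C\varepsilon^{-2}\log(1/\varepsilon),&\lambda_*=0,\\[2pt]
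C\exp\big(|\lambda_*|\sqrt{\kp0}\,\varepsilon^{-1}\big),&\lambda_*\ne0.
\end{cases}
\]
\end{theo}

\begin{proof}
By Lemma \ref{second}, there is a $K$ with $\rho_t\le Kw(t)$ for large $t$. Take $k=\lceil12Kw(t)\log t\rceil$. The last two terms of \eqref{master} are then $O(1/(t^2\log t))$ and $O(t^{-3})$. By \eqref{bias}, $\Err(k,t)\le\kappa/t^2$ for large $t$, where $\kappa=\kp0-\gamma/2$. Now set $t=\sqrt\kappa/\varepsilon$. By \eqref{cost}, the expected cost is $O(t^2\log t)$ if $\lambda_*=0$ and $O(\me^{|\lambda_*|t}\log t)$ otherwise. In the latter case the logarithm is absorbed because $\kappa<\kp0$.
\end{proof}

\section{Discussion and relation to existing methods}\label{disc}

The theorem, and the plan of reducing it to a second moment, are due to \cite{MCNTE}. The simplifications are the following.

\begin{itemize}
\item In \cite[Appendix B]{MCNTE} the second moment is found by deriving an integral equation for it and matching this with a Feynman--Kac representation. That takes the neutron random walk, two applications of a lemma of Dynkin and a Gr\"onwall uniqueness argument. Here it is read off from \eqref{count}, which also gives the cost. Sorting pairs by their last common ancestor is a classical idea; see \cite{Sawyer}, and \cite{HR,M2few} for the spine formulation.

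\item In \cite[Appendix C]{MCNTE} the resulting integral is split and the pieces are estimated regime by regime, with the critical case left to the reader. Here one normalisation makes the integrand a bounded function against an exponential weight, and each regime takes one line. General moment asymptotics, obtained inductively from moment evolution equations, are in \cite{GHK,DH} and the book \cite{book}; we do not use them. The rescaling of time in our critical case also appears in \cite{GHK}.

\item The concavity estimate of \cite[Appendix C]{MCNTE} leads to the constant $2\me^{2\lambda_*}\Cc{i}\Cc0^{-2}$, which is larger than the stated one when $\lambda_*>0$. Lemma \ref{sampling} closes this gap and yields Theorem \ref{complexity}. Its lower-tail step is the standard exponential bound for non-negative summands, see Maurer \cite{Maurer}. An exponentially small term, due to extinction, also occurs in the recent error bounds for power iteration in \cite{power}, which concern a different estimator.
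\end{itemize}

\appendix

\section{Counting pairs of neutrons}\label{appA}

\begin{proof}[Proof of Lemma \ref{second}]
Let $Z_t^{uj}$ be the contribution to $Z_t$ of the $j$-th child of $u$ and its descendants. The lines of descent of two distinct neutrons alive at time $t$ separate at exactly one fission. Therefore
\[
Z_t^2=\langle g^2,X_t\rangle+\sum_u\un_{(\tau_u\le t)}\sum_{j\ne l}Z_t^{uj}Z_t^{ul}.
\]
Given $\tau_u=s$, $y_u=(r,\upsilon)$ and $\mathcal{Z}_u=(\upsilon_1,\dots,\upsilon_N)$, the variables $Z_t^{uj}$ are independent with means $\psi_{t-s}[g](r,\upsilon_j)$. All terms are non-negative, so \eqref{count} gives
\[
\E_x[Z_t^2]=\psi_t[g^2](x)+\int_0^t\psi_s\big[\ef[\psi_{t-s}[g]]\big](x)\,\dd s.
\]
Since $\ef$ is quadratic, this can be written
\begin{equation}\label{pairs}
\me^{-2\lambda_*t}\,\E_x[Z_t^2]=\me^{-\lambda_*t}\,T_t[g^2](x)+\int_0^t\me^{-\lambda_*s}H(s,t-s)\,\dd s,
\end{equation}
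where
\[
H(s,s'):=T_s\big[\ef[T_{s'}[g]]\big](x),\qquad s,s'\in[0,\infty].
\]
By (H4)$^*$, we have $\norm{\ef[f]-\ef[h]}\le B\norm{f-h}(\norm f+\norm h)$. Together with \eqref{M} and Theorem \ref{PF}, this shows that $H$ is bounded, and that it converges to its value at infinity when either argument, or both, tends to infinity. In particular, $\E_x[Z_t^2]$ is bounded on bounded intervals. Dominated convergence now gives, as $t\to\infty$,
\begin{align*}
\lambda_*=0:&\quad
\frac1t\int_0^tH(s,t-s)\,\dd s=\int_0^1H(\theta t,(1-\theta)t)\,\dd\theta\to H(\infty,\infty),\\
\lambda_*>0:&\quad
\int_0^t\me^{-\lambda_*s}H(s,t-s)\,\dd s\to\int_0^\infty\me^{-\lambda_*s}H(s,\infty)\,\dd s,\\
\lambda_*<0:&\quad
\me^{\lambda_*t}\!\int_0^t\me^{-\lambda_*s}H(s,t-s)\,\dd s=\int_0^t\me^{\lambda_*s}H(t-s,s)\,\dd s\to\int_0^\infty\me^{\lambda_*s}H(\infty,s)\,\dd s.
\end{align*}
These limits are finite. By the definition of $T_\infty$, they equal $\Cc1$, $\Cc2+\Cc0^2$ and $\Cc3-T_\infty[g^2](x)$ respectively. The first term on the right of \eqref{pairs}, divided by $w(t)$, tends to $T_\infty[g^2](x)$ if $\lambda_*<0$ and to $0$ otherwise. Finally, the left side of \eqref{pairs} is $\rho_t\,T_t[g](x)^2$, and $T_t[g](x)\to\Cc0$.
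\end{proof}

\section{NBP Monte Carlo convergence}\label{appB}

\begin{proof}[Proof of Lemma \ref{sampling}]
Drop the subscript $t$ and put $Y=\Psi_k(t)/m$. Then $\Psi_k(t)^{1/t}=aY^{1/t}$ and $\E_x[(Y-1)^2]\le\rho/k$.

On $[1/4,\infty)$ the map $y\mapsto y^{1/t}$ has derivative at most $4/t$. Hence, on the event $\{Y\ge1/4\}$,
\[
(aY^{1/t}-\me^{\lambda_*})^2\le2(a-\me^{\lambda_*})^2+32\,a^2t^{-2}(Y-1)^2,
\]
which accounts for the first two terms of \eqref{master}. On $\{Y<1/4\}$ the squared error is at most $(a\vee\me^{\lambda_*})^2$. The inequality $\me^{-y}\le1-y+y^2/2$, $y\ge0$, gives $\E_x[\me^{-Z/(m\rho)}]\le1-1/(2\rho)\le\me^{-1/(2\rho)}$. By Markov's inequality and independence,
\[
\mathbb{P}_x(Y<1/4)\le\me^{k/(4\rho)}\,\E_x[\me^{-kY/\rho}]\le\me^{-k/(4\rho)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma>0$ and take $\kp0$ from \eqref{kappas}. By \eqref{master} and \eqref{bias}, for all large $t$ and all $k\ge1$,
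\[
\Err(k,t)\le\frac{\kp0}{t^2}+\frac{\rho_t}{k}\,R(k,t),\qquad
R(k,t):=\frac{32a_t^2}{t^2}+(a_t\vee\me^{\lambda_*})^2\,\frac{k}{\rho_t}\,\me^{-k/(4\rho_t)}.
\]
Since $y\me^{-y/4}\le4/\me<2$ and $a_t\to\me^{\lambda_*}$, we have $R(k,t)\le2\me^{2\lambda_*}$ for all large $t$, uniformly in $k$. With Lemma \ref{second}, this proves (i)--(iii) for all $k\ge1$ and all $t$ beyond some $t_1$. When $\lambda_*\le0$ we have $2\me^{2\lambda_*}\le2$, so it also gives the constants \eqref{kappas}.

When $\lambda_*>0$, $\rho_t$ stays bounded as $t\to\infty$, so $\rho_tR(k,t)\to0$ as $k,t\to\infty$. Thus $\kp2=\gamma$ is admissible for large $k$ and $t$. This implies \eqref{kappas}, because $\Cc2\ge0$ by Lemma \ref{second} and $\rho_t\ge1$.

It remains to treat a bounded range $t_0\le t\le t_1$, with $t_0\le1$. Put $p=2/t_0$. From $y^{2/t}\le1+y^p$ and Jensen's inequality,
\begin{equation}\label{small}
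\Err(k,t)\le2\me^{2\lambda_*}+2+2\,\E_x[Z_t^p].
\end{equation}
For $t_0=1$ the right side is bounded on $[t_0,t_1]$ by Lemma \ref{second}, so it suffices to enlarge $\kp0$.
\end{proof}

The extension in Remark \ref{range} also follows from \eqref{small}. With bounded or Poisson offspring numbers, the number of neutrons is dominated by an increasing continuous-time Galton--Watson process in which each individual, at rate $\norm{\sif}$, adds a fixed or Poisson number of new ones. Such a process has a finite $p$-th moment at all times whenever its offspring law does \cite[Section III.6]{AN}. Hence $\E_x[Z_t^p]$ is bounded on $[t_0,t_1]$ for every $t_0>0$.

\end{document}
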